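# Beyond the sharp Mahler inequality: a remainder term, $L^p$ Mahler volumes and Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the sharp Mahler inequality for general convex bodies in two ways. We add an explicit remainder whose constants do not depend on the dimension, and we prove the $L^p$ Mahler conjecture in every dimension for all sufficiently large $p$. We also raise the Mastrantonis–Rubinstein lower bound for Bergman kernels of tube domains from $4^{-n}$ to $(e/2\pi)^n$.

## 1. Introduction

Let $K\subset\mathbb R^n$ be a convex body with $0\in\operatorname{int}K$. Let $\Delta$ be a regular $n$-simplex centred at $0$, and put $N=n+1$. Write
$$\mathcal M(K)=n!\,|K||K^\circ|=|K|\int_{\mathbb R^n}e^{-h_K},\qquad m_n=\mathcal M(\Delta)=\frac{N^N}{n!}.$$
The isotropic constant is defined by $L_K^{2n}=\det\operatorname{Cov}(K)/|K|^2$. Following [BMR], for $0<p<\infty$ put
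$$h_{p,K}(y)=\frac1p\log\Big(\frac1{|K|}\int_Ke^{p\langle x,y\rangle}dx\Big),\qquad \mathcal M_p(K)=|K|\int_{\mathbb R^n}e^{-h_{p,K}}.$$
The functional $\mathcal M_p$ is finite, $GL(n)$-invariant and multiplicative under Cartesian products. As $p\to\infty$, we have $h_{p,K}\uparrow h_K$ and $\mathcal M_p\downarrow\mathcal M$. The Bergman kernel of $T_K=\mathbb R^n+i\operatorname{int}K$ satisfies
$$|K|^2\,\mathcal K_{T_K}(ia,ia)=(4\pi)^{-n}\mathcal M_1(K-a).\tag{1}$$
For these facts see [MR1, BMR].

### Previously known results

Bourgain and Milman [BM] proved $\mathcal M(K)\ge c^n$. Extending Nazarov's method [Na], Mastrantonis and Rubinstein [MR1] proved that (1) is at least $4^{-n}$ at the barycentre, and deduced $c=\pi/4$. Kuperberg [Ku] had obtained $c=\pi/2$.

The sharp inequality $\mathcal M(K)\ge m_n$ is due to Mahler for $n=2$, to Chen, Li, Xi and Xu [CLXX] for $n=3$, and to OpenAI [O1] for all $n$. Kim and Reisner [KR] had proved it near the simplex, with dimension-dependent stability.

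The stronger $L^p$ Mahler conjecture [BMR] asserts that $\mathcal M_p(K)\ge\mathcal M_p(\Delta)$. It is known in the plane [MR2]. To my knowledge it was not known for any finite $p$ when $n\ge3$, and $4^{-n}$ was the best stated bound for (1) for general bodies. The sharp Mahler inequality, through $\mathcal M_1\ge\mathcal M$, gives only the base $e/4\pi<1/4$.

### Results used

We quote three theorems from 2026 preprints and do not reprove them.

* **(M)** [O1] $\mathcal M(K)\ge m_n$, and equality forces $K$ to be a simplex.
* **(S)** [O2] $L_K\le L_\Delta$. In entropy form, every random vector $X$ with a log-concave density on $\mathbb R^d$ has differential entropy $\operatorname{Ent}(X)\ge d+\frac12\log\det\operatorname{Cov}X$. The two forms, taken over all dimensions, are equivalent [FM].
* **(T)** [CK, Theorem 1.1] Every isotropic log-concave $X$ in $\mathbb R^d$ satisfies $\operatorname{Var}|X|^2\le8d$.

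### New results

**Theorem 1.** Let $r=\big(L_\Delta^2/(L_KL_{K^\circ})\big)^{n/(2n+2)}$. Then
$$\mathcal M(K)\ \ge\ \frac{(n+1)^{n+1}}{n!}\left(1+\frac{(r-1)^2(r+2)}{3r}\right)^{n+1}.$$

By (S), $r>1$ unless both $K$ and $K^\circ$ maximize the isotropic constant, which by [O2] happens only for simplices. Since $L_\Delta\to1/e$, the gain over (M) is exponential in $n$ whenever $L_KL_{K^\circ}$ stays below a constant less than $e^{-2}$.

Theorem 1 also gives dimension-free stability. If $\mathcal M(K)\le(1+\varepsilon)^{n+1}m_n$, then $r\le1+\sqrt{3\varepsilon}$, so
$$L_KL_{K^\circ}\ge(1+\sqrt{3\varepsilon})^{-4}L_\Delta^2 .$$

**Theorem 2.** For all $n$, all $K$ and all $0<p<\infty$,
$$\mathcal M_p(K)\ge(e\beta_p)^n,\qquad \beta_p=\sqrt{(1+p)^{1+1/p}/p}.$$
In particular $\mathcal M_1(K)\ge(2e)^n$. By (1), for every $a\in\operatorname{int}K$,
$$|K|^2\,\mathcal K_{T_K}(ia,ia)\ge\Big(\frac e{2\pi}\Big)^n=(0.432\ldots)^n.$$

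**Theorem 3.** For every $n\ge2$ there are $p_0(n)<\infty$ and $c(n)>0$ such that, for all $p\ge p_0(n)$ and all $K$,
$$\mathcal M_p(K)\ge\mathcal M_p(\Delta)\,\big(|S_K|/|K|\big)^{c(n)},$$
where $S_K$ is a simplex of least volume containing $K$. For these $p$, the minimizers of $\mathcal M_p$ are exactly the simplices with centroid $0$.

The sharp Mahler inequality is the limiting case $p\to\infty$ of Theorem 3.

The threshold $p_0(n)$ is not effective, and I do not expect the base $2e$ to be optimal. The sharp inequality for $p=1$ ([MR1, Conjecture 10]) is not proved here.

The proofs of Theorems 1 and 2 develop Klartag's idea [Kl] of comparing Hessians of logarithmic Laplace transforms of dual cones at a minimum. He used it to show that (S) implies Mahler's inequality. The local step in Theorem 3 is in the spirit of [KR], but must also handle perturbations smaller than the scale $1/p$.

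## 2. Cones

Let $C=\{(t,tz):t\ge0,\ z\in K\}\subset\mathbb R^N$ and $e_0=(1,0)$. The dual cone is
$$C^*=\{y:\langle x,y\rangle\ge0\text{ for all }x\in C\}=\{(t,-tu):t\ge0,\ u\in K^\circ\}.$$
For $x\in\operatorname{int}C$ and $y\in\operatorname{int}C^*$ put
$$U(x)=\log\int_{C^*}e^{-\langle x,z\rangle}dz,\qquad V(y)=\log\int_Ce^{-\langle z,y\rangle}dz,$$
$$w(x,y)=U(x)+V(y)+N\log\frac{\langle x,y\rangle}N,$$
$$\epsilon_U=U-\tfrac12\log\det\nabla^2U,\qquad \epsilon_V=V-\tfrac12\log\det\nabla^2V.$$

Let $\mu_y$ be the log-concave probability measure with density $e^{-\langle z,y\rangle-V(y)}$ on $C$. Its covariance is $\nabla^2V(y)$. Since $V(ty)=V(y)-N\log t$, we have $\langle\nabla V(y),y\rangle=-N$. Hence $\mu_y$ has entropy $V(y)+N$. The same statements hold for $U$.

**Lemma 4.** We have
$$w(e_0,e_0)=\log\frac{\mathcal M(K)}{m_n},\qquad \epsilon_V(e_0)=n\log\frac{L_\Delta}{L_K},\qquad \epsilon_U(e_0)=n\log\frac{L_\Delta}{L_{K^\circ}}.$$
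Moreover $w\ge0$ everywhere, and $\epsilon_U,\epsilon_V$ are nonnegative and bounded.

*Proof.* Integration in $t$ gives $e^{V(e_0)}=n!|K|$ and $e^{U(e_0)}=n!|K^\circ|$. This proves the first formula.

The measure $\mu_{e_0}$ is the law of $(G,GZ)$, where $G$ is Gamma$(N)$, $Z$ is uniform on $K$, and the two are independent. A shear of determinant one centres $Z$, so
$$\det\nabla^2V(e_0)=N\,(N(N+1))^n\det\operatorname{Cov}(K).$$
Thus $\epsilon_V(e_0)+n\log L_K$ depends only on $n$. For a simplex, $\mu_{e_0}$ is a linear image of a product of exponential laws, so $\epsilon_V(e_0)=0$. This proves the second formula, and the third follows in the same way.

The functions $w,\epsilon_U,\epsilon_V$ are unchanged by positive rescaling of $x$ or $y$. They are also unchanged by $(C,x,y)\mapsto(AC,Ax,A^{-T}y)$ for $A\in GL(N)$. Rescale so that $\langle x,y\rangle=1$, and choose $A$ with $Ax=e_0$ and $A(y^\perp)=e_0^\perp$. This moves $(x,y)$ to $(e_0,e_0)$, for the cone over another convex body. The remaining claims now follow from (M), (S) and the classical fact that ellipsoids minimize the isotropic constant. ∎

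We also need the following observation.

**(P)** Let $f$ be continuous on $\operatorname{int}C$, with $f(tx)=f(x)-N\log t$, and suppose $f\to+\infty$ at $\partial C$. Then $f+\langle\cdot,a\rangle$ has compact sublevel sets in $\operatorname{int}C$ for every $a\in\operatorname{int}C^*$.

Indeed, for $x=t\theta$ with $\langle\theta,a\rangle=1$, the function equals $f(\theta)+t-N\log t$. By Fatou's lemma, (P) applies to $U$. It applies to $V$ with the cones exchanged.

## 3. Proof of Theorem 1

Put $u(x,y)=(\epsilon_U(x)+\epsilon_V(y))/N\ge0$.

**Step 1: a second-order operator.** At a point $(x,y)$ let $P=\nabla^2U(x)$ and $Q=\nabla^2V(y)$. The singular value decomposition of $P^{-1/2}Q^{-1/2}$ gives a $P$-orthonormal basis $(a_i)$ and a $Q$-orthonormal basis $(b_i)$ with
$$\lambda_i:=\langle a_i,b_i\rangle>0,\qquad\prod_i\lambda_i=(\det P\det Q)^{-1/2}=e^{Nu-U-V}.$$
At this point define
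$$\mathcal Lf=\frac12\sum_{i=1}^N\frac{d^2}{dt^2}\Big|_{t=0}f(x+ta_i,\,y-tb_i).$$
We use $\mathcal L$ only pointwise, so the bases need not depend continuously on the point.

At a local minimum of $f$ we have $\mathcal Lf\ge0$. For convex $\phi$ we have $\mathcal L\phi(f)\ge\phi'(f)\mathcal Lf$, and the reverse holds for concave $\phi$.

**Step 2: the function $w$.** We have $\mathcal LU=\mathcal LV=N/2$ and $\mathcal L\langle x,y\rangle=-\sum_i\lambda_i$. By the arithmetic–geometric mean inequality,
$$\sum_i\lambda_i\ge Ne^{u-(U+V)/N}=\langle x,y\rangle\,e^{u-w/N}.$$
Since the logarithm is concave,
$$\mathcal L(w/N)\le1-e^{u-w/N}.\tag{2}$$

**Step 3: the function $u$.** Use subscripts for derivatives along the $b_i$, so that $V_{ij}=\delta_{ij}$ at $y$. For $X\sim\mu_y$, the vector with coordinates $\xi_i=\langle X-\mathbb EX,b_i\rangle$ is isotropic and log-concave. Its fourth cumulants are the $V_{ijkl}$. By (T),
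$$\sum_k(\log\det\nabla^2V)_{kk}=\sum_{i,k}V_{iikk}-\sum_{i,j,k}V_{ijk}^2\le\mathbb E|\xi|^4-N^2-2N\le6N.$$
Hence $\mathcal L\epsilon_V\ge N/2-6N/4=-N$. The same holds for $\epsilon_U$, so
$$\mathcal Lu\ge-2.\tag{3}$$

**Step 4: the minimum principle.** Let
$$\psi(u)=\log\big(\tfrac13e^u+\tfrac23e^{-u/2}\big).$$
This function is convex, is nondecreasing on $[0,\infty)$, and satisfies $1+2\psi'=e^{u-\psi}$. In particular $e^{u-\psi}\ge1$ for $u\ge0$.

Put $H=w/N-\psi(u)$. By (2) and (3),
$$\mathcal LH\le1-e^{u-w/N}+2\psi'(u)=e^{u-\psi(u)}\big(1-e^{-H}\big).$$
Consequently $\mathcal LH\le H$ wherever $H<0$.

Let $R=U(x)+V(y)+\langle x,e_0\rangle+\langle e_0,y\rangle+\text{const}$, with the constant chosen so that $R\ge0$. Then $\mathcal LR=N$. By Lemma 4, $H$ is bounded below. So by (P), $H+\eta R$ attains its minimum for every $\eta>0$.

At the minimum, $\mathcal LH\ge-\eta N$, and therefore $H\ge-\eta N$ there. It follows that $H+\eta R\ge-\eta N$ everywhere. Letting $\eta\to0$ gives $H\ge0$.

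At $(e_0,e_0)$ we have $u=2\log r$, so
$$\Big(\frac{\mathcal M(K)}{m_n}\Big)^{1/N}\ge\frac{r^2}3+\frac2{3r}=1+\frac{(r-1)^2(r+2)}{3r}.\qquad∎$$

## 4. Proof of Theorem 2

For $x\in\operatorname{int}C$ put
$$W(x)=\max_{y\in\operatorname{int}C^*}\big[N-\langle x,y\rangle-V(y)\big].$$
By (P) and $\nabla^2V>0$, the maximizer $y(x)$ is unique and depends smoothly on $x$. It satisfies $\nabla V(y(x))=-x$. Hence
$$\langle x,y(x)\rangle=N,\qquad W(x)=-V(y(x)),\qquad\nabla^2W(x)=\nabla^2V(y(x))^{-1}.$$
Since $\epsilon_V\ge0$,
$$\tfrac12\log\det\nabla^2W\ge W.\tag{4}$$

Observation (P) applies to $W$. The homogeneity is clear. If $x_k\to x\in\partial C$, choose $0\ne z\in C^*$ with $\langle x,z\rangle=0$. Then
$$\liminf W(x_k)\ge N-\langle x,e_0\rangle-V(e_0+tz),$$
and the right side tends to $+\infty$ as $t\to\infty$.

For $s>0$ define
$$D_x(y)=V(y)+W(x)+\langle x,y\rangle-N,\qquad G(s,x)=\log\int_{C^*}e^{-sD_x(y)}dy-W(x).$$
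Since $e^{-V(y)}=O(|y|^N)$, the integral is finite and $G$ is smooth. Also put
$$g(s)=\tfrac12(1+s)\log(1+s)-\big(1+\tfrac s2\big)\log s,$$
which satisfies
$$g-sg'=1+\tfrac12\log\frac{1+s}{s^2}.$$

**Proposition 5.** $G(s,x)\ge Ng(s)$ for all $s>0$ and $x\in\operatorname{int}C$.

*Proof.* We begin with a crude bound. For $z\in C^*$ we have $V(y(x)+z)\le V(y(x))$, so $D_x(y(x)+z)\le\langle x,z\rangle$. Integrating over $y(x)+C^*$ only,
$$G(s,x)\ge-N\log s+U(x)-W(x)=-N\log s+w(x,y(x))\ge-N\log s.\tag{5}$$

Let $Y$ have the log-concave density proportional to $e^{-sD_x}$ on $C^*$. Differentiation gives
$$\nabla_x^2G=s^2\operatorname{Cov}Y-(1+s)\nabla^2W,\qquad G-s\,\partial_sG=\operatorname{Ent}(Y)-W.\tag{6}$$

Fix $0<s_0<s_1$ and $0<\eta\le\frac12$. Let $R(x)=W(x)+\langle x,e_0\rangle+\text{const}\ge0$. By (5) and (P), the function
$$\Psi(s,x)=\frac{G(s,x)-Ng(s)+\eta R(x)+\eta N}{s}$$
attains its minimum on $[s_0,s_1]\times\operatorname{int}C$, say at $(s,x)$.

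Suppose that $s<s_1$. Then $\partial_s\Psi\ge0$ there, which gives
$$G-s\,\partial_sG\le N(g-sg')-\eta N.\tag{7}$$
Also $\nabla_x^2\Psi\ge0$, which gives $s^2\operatorname{Cov}Y\ge(1+s-\eta)\nabla^2W$. Apply (S) to $Y$ and use (4) and (6):
$$G-s\,\partial_sG\ge N+\frac N2\log\frac{1+s-\eta}{s^2}\ge N(g-sg')+\frac N2\log(1-\eta).$$
This contradicts (7), because $\log(1-\eta)>-2\eta$.

So the minimum lies at $s=s_1$. By (5), for every $x$,
$$\Psi(s_0,x)\ge-N\,\frac{\log s_1+g(s_1)}{s_1}.$$
Let $\eta\to0$ and then $s_1\to\infty$. Since $g(s_1)=O(\log s_1)$, we obtain $G(s_0,x)\ge Ng(s_0)$. ∎

We now return to the body. Put
$$s=\frac1p,\qquad k=(1+s)N,\qquad\lambda=\frac ks,\qquad A=e^{V(Ne_0)}=\frac{|K|}{m_n}.$$
Taking $y=Ne_0$ in the definition of $W$ gives $W(e_0)\ge-\log A$. Proposition 5 at $x=e_0$ therefore yields
$$I:=\int_{C^*}e^{-s(V(y)+\langle e_0,y\rangle-N)}dy\ \ge\ e^{Ng(s)}A^{-1-s}.\tag{8}$$

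To bound $I$ from above, write $y=t(\lambda,-v)$ with $t>0$ and $v\in\lambda\operatorname{int}K^\circ$. Then $dy=\lambda t^n\,dt\,dv$. Using $b^{-N}\ge N^{-N}e^{N-b}$ for $b>0$,
$$e^{V(y)}=t^{-N}n!\int_K(\lambda-\langle z,v\rangle)^{-N}dz\ge t^{-N}A\,e^{N-\lambda+h_{1,K}(v)}.$$
Since $\mathcal M_p(K)=s^n|K|\int e^{-sh_{1,K}}$, it follows that
$$I\le A^{-s}\lambda e^k\int_0^\infty t^{k-1}e^{-kt}dt\int_{\mathbb R^n}e^{-sh_{1,K}}=A^{-s}\,\frac{e^k\,\Gamma(k+1)}{k^k}\,\frac{\mathcal M_p(K)}{s^N|K|}.$$
Combine this with (8) and note that $se^{g(s)}=\beta_p$:
$$\mathcal M_p(K)\ge m_n\,\beta_p^{\,N}\,\frac{k^ke^{-k}}{\Gamma(k+1)}.$$

By Stirling's formula the last factor is of order $k^{-1/2}$, and $m_n^{1/n}\to e$. Apply the inequality to the product $K^j\subset\mathbb R^{nj}$, take $j$-th roots and let $j\to\infty$. This gives $\mathcal M_p(K)\ge(e\beta_p)^n$. ∎

## 5. Proof of Theorem 3

Fix $n\ge2$. In this section $c$ and $C$ denote positive constants that may depend on $n$.

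Let $v_0,\dots,v_n$ be the vertices of $\Delta$. Let $F_i$ be the facet opposite $v_i$, let $q_i$ be its centroid, and let $\ell_i$ be the linear functional equal to $1$ on $F_i$. We identify functionals with vectors.

Call $K$ *normalized* if $\Delta$ is a simplex of least volume containing $K$. By Klee's theorem [Kle], the facet centroids of such a simplex lie in $K$. Hence
$$-\Delta/n=\operatorname{conv}\{q_i\}\subset K\subset\Delta .$$
Every body in Theorem 3 is a linear image of $K-a$, for some normalized $K$ and some $a\in\operatorname{int}K$.

Let $s=1/p\le1$. Let $P_y$ be the probability measure on $\Delta$ with density $\rho_y(x)\propto e^{\langle x,y\rangle/s}$. Let $Y$ have density proportional to $e^{-h_{p,\Delta}}$; by symmetry, $\mathbb EY=0$. Put
$$\gamma(y)=-s\log P_y(K)\ge0,\qquad\mathcal G=\mathbb E\gamma(Y),\qquad d=\log(|\Delta|/|K|).$$
The definitions and Jensen's inequality give
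$$\frac{\mathcal M_p(K-a)}{\mathcal M_p(\Delta)}=e^{-(1+s)d}\;\mathbb E\,e^{\gamma(Y)+\langle a,Y\rangle}\ge e^{\mathcal G-(1+s)d}.\tag{9}$$

**Lemma 6.** Along any sequence of normalized bodies $K\ne\Delta$ and parameters $s$, with $K\to\Delta$ and $s\to0$, we have $\limsup d/\mathcal G\le1-1/n$.

*Proof.* On $\partial\Delta$ put $f=\|\cdot\|_K-1$, where $\|\cdot\|_K$ is the gauge of $K$. This function is nonnegative, is convex on each facet, and vanishes at each $q_i$. Its maximum $\delta$ is attained at a vertex, and $\delta\to0$.

Let $\bar f$ be the average of $f$ over $\partial\Delta$. In polar coordinates, $|K|/|\Delta|$ is the average of $(1+f)^{-n}\ge e^{-nf}$. By Jensen's inequality,
$$d\le n\bar f.\tag{10}$$
For $i\ne j$ let $F_{ij}=(1-s)v_j+sF_i$. Let $m\le\delta$ be the largest of the averages of $f$ over the sets $F_{ij}$.

The open normal cone of $\Delta$ at $v_j$ is $\mathcal N_j=\{\sum_{i\ne j}\eta_i\ell_i:\eta_i>0\}$. For $y$ in a fixed compact subset of $\mathcal N_j$ and $x\in\Delta$, the quantity $\langle v_j-x,y\rangle$ is comparable to $|x-v_j|$. Hence, with constants depending on that subset,
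$$cs^{-n}e^{-C|x-v_j|/s}\le\rho_y(x)\le Cs^{-n}e^{-c|x-v_j|/s}.\tag{11}$$

The density of $Y$ is bounded below on compact sets, uniformly in $s\le1$. It converges pointwise to the density proportional to $e^{-h_\Delta}$. On $\mathcal N_j$ we have $h_\Delta=\sum_i\eta_i$. So under the limit law each $\mathcal N_j$ has probability $1/(n+1)$, and conditionally on $\mathcal N_j$ the $\eta_i$ are standard exponential variables.

**Step 1: $m\le C\mathcal G$.** Fix a closed ball $B_j\subset\mathcal N_j$ for each $j$, and a large constant $M=M(n)$.

Suppose first that $\delta\ge Ms$. Choose $j$ with $f(v_j)=\delta$. The gauge is uniformly Lipschitz, so $\operatorname{dist}(v_j,K)\ge c\delta$. By (11), $P_y(K)\le Ce^{-c\delta/s}$ for $y\in B_j$. If $M$ is large enough, this gives $\gamma\ge c\delta\ge cm$ on $B_j$.

Suppose next that $\delta<Ms$. Choose $F_{ij}$ on which the average of $f$ is $m$. The set
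$$\{tz:\ z\in F_{ij},\ (1+f(z))^{-1}<t\le1\}\subset\Delta\setminus K$$
has volume at least $cs^{n-1}m$ and lies within distance $Cs$ of $v_j$. By (11), $\gamma(y)\ge sP_y(\Delta\setminus K)\ge cm$ on $B_j$.

In both cases, integrating over $B_j$ gives $\mathcal G\ge cm$.

**Step 2: little of $f$ lies near the boundary of a facet.** For $0<t<1$ let
$$F_i(t)=\operatorname{conv}\{(1-t)v_j+tq_i:j\ne i\}.$$
This is the part of $F_i$ where all $n$ barycentric coordinates are at least $t/n$. We claim that
$$f\le m\ \text{ on }F_i(s),\qquad\int_{F_i\setminus F_i(s)}f\le Csm.\tag{12}$$

The vertices of $F_i(s)$ are the centroids of the sets $F_{ij}$. So the first claim follows from Jensen's inequality and convexity.

For the second, fix $k\ne i$. Consider the points $z=tv_k+(1-t)\zeta$ with $0\le t<s/n$ and $\zeta=\sum_{j\ne i,k}\zeta_jv_j\in F_i\cap F_k$. For $j\ne i,k$ set
$$T_jz=tv_k+(1-t)\big((1-\tfrac s2)v_j+\tfrac s2\zeta\big).$$
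Then $z=\sum_j\zeta_jT_jz$, so $f(z)\le\sum_jf(T_jz)$. The $j$-th barycentric coordinate of $T_jz$ is at least $(1-s/2)^2\ge1-s$, so $T_jz\in F_{ij}$. Each $T_j$ is injective with Jacobian $(s/2)^{n-2}$, and $\int_{F_{ij}}f\le Cs^{n-1}m$. Integrating, and summing over $j$ and $k$, proves (12).

**Step 3: a sharper bound for $\mathcal G$.** Fix $\tau\in(0,1)$, assume $s<\tau/2$, and put $z_{ij}=(1-\tau)v_j+\tau q_i$. Constants in this step may depend on $\tau$ and $y$.

Choose a linear functional $\ell_{ij}\le\|\cdot\|_K$ with equality at $z_{ij}$. By (12), $\ell_{ij}-1\le m$ on a neighbourhood of $z_{ij}$ in $F_i$ of fixed radius. Also $\ell_{ij}(z_{ij})-1\ge0$. Hence $|\ell_{ij}-\ell_i|=O(m)$. Since $\ell_{ij}(q_i)\le1$, we also have
$$\ell_{ij}(v_j)-1\ge f(z_{ij}).$$

Fix $j$. The set
$$\Delta'=\{\ell_j\le1\}\cap\bigcap_{i\ne j}\{\ell_{ij}\le1\}$$
contains $K$. For small $m$ it is a simplex with vertices $v_k'=v_k+O(m)$. For $i\ne j$ we have $\ell_{ij}(v'_j)=1$, so
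$$\ell_i(v_j-v_j')=(\ell_{ij}-\ell_i)(v_j')\ge f(z_{ij})-O(m^2).$$

Let $T$ be the affine map with $Tv_k=v_k'$ for all $k$. Its Jacobian is $1+O(m)$, and $Tx-x=v_j'-v_j+O(m|x-v_j|)$. For fixed $y=\sum_{i\ne j}\eta_i\ell_i\in\mathcal N_j$, the inclusion $K\subset T\Delta$ gives
$$P_y(K)\le(1+O(m))\,e^{\langle v_j'-v_j,y\rangle/s}\int_\Delta e^{Cm|x-v_j|/s}\,dP_y(x).$$
By (11), the last integral is $1+O(m)$. Therefore
$$\gamma(y)\ge\sum_{i\ne j}\eta_if(z_{ij})-O(m^2+sm).$$

By Step 1 the error is $o(\mathcal G)$. By Step 1 and (12), the ratios $f(z_{ij})/\mathcal G$ are bounded. Apply Fatou's lemma to $1=\mathbb E\gamma(Y)/\mathcal G$, along any subsequence on which these ratios converge. This gives
$$\limsup\ \frac1{(n+1)\mathcal G}\sum_{i\ne j}f(z_{ij})\le1,\tag{13}$$
where the sum is over all ordered pairs.

**Step 4: conclusion.** Divide $F_i(\tau)$ into $n$ simplices of equal volume with common vertex $q_i$. On each, the average of $f$ is at most the average of its $n$ vertex values. Since $f(q_i)=0$, the average of $f$ over $F_i(\tau)$ is at most $\frac{n-1}{n^2}\sum_{j\ne i}f(z_{ij})$.

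Using (10), and (12) on the rest of each facet, we obtain
$$d\le\frac{n-1}{n}\cdot\frac1{n+1}\sum_{i\ne j}f(z_{ij})+C(\tau+s)m,$$
with $C$ independent of $\tau$. By (13) and Step 1, $\limsup d/\mathcal G\le1-1/n+C\tau$. Let $\tau\to0$. ∎

*Proof of Theorem 3.* Suppose no pair $p_0(n),c(n)$ works. Then there are $p_k\to\infty$, normalized bodies $K_k$ and points $a_k\in\operatorname{int}K_k$ with
$$\mathcal M_{p_k}(K_k-a_k)<\mathcal M_{p_k}(\Delta)\,e^{d_k/k},\qquad d_k=\log(|\Delta|/|K_k|).\tag{14}$$
By (9), $K_k\ne\Delta$. Since $-\Delta/n\subset K_k\subset\Delta$, the $d_k$ are bounded. Passing to a subsequence, $K_k$ converges to a convex body $K$ with $0\in\operatorname{int}K$, and $a_k\to a$.

Using $\mathcal M\le\mathcal M_{p_k}$ and Fatou's lemma, (14) gives
$$|K|\int e^{-h_{K-a}}\le m_n.$$
So $a\in\operatorname{int}K$, and $K$ is a simplex by (M). We have $K_k\subset(1+o(1))K$, so the minimality of $\Delta$ gives $|\Delta|\le|K|$. Hence $K=\Delta$.

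Now (9) and Lemma 6 give
$$\log\frac{\mathcal M_{p_k}(K_k-a_k)}{\mathcal M_{p_k}(\Delta)}\ge\Big(\frac1{n-1}-o(1)\Big)d_k,$$
which contradicts (14). This proves the inequality, and shows that every minimizer is a simplex.

Finally, $\mathcal M_p(\Delta-a)=\mathcal M_p(\Delta)\,\mathbb Ee^{\langle a,Y\rangle}$, which exceeds $\mathcal M_p(\Delta)$ unless $a=0$. ∎
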